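\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Site recurrence of two annihilating systems\\ on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Start random walks from the vertices of an infinite graph and let them react when they meet. If they coalesce, every vertex is known to be visited infinitely often, provided that the degrees are bounded. If they annihilate, the known recurrence theorems rely on symmetries of the graph. We prove recurrence on every infinite connected graph of bounded degree for two systems: one in which any two particles annihilate, and one in which particles of two types jump at the same rate and only opposite types annihilate. In both, each vertex is occupied at time $t\ge1$ with probability at least $c/t$. For unequal jump rates we prove recurrence on every such graph outside a countable set of densities, and at every density when the Green function is not square summable. The main tool is a bound on the collisions between the random walks that carry the effect of changing one initial value.
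\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an infinite connected graph with degrees at most $\Delta$. By a random walk we mean the continuous-time chain on $V$ that crosses each edge at its current position at rate 1. We place particles on $V$, let them move as independent random walks, and make them react when they meet. The resulting system is \emph{site recurrent} if, almost surely, every vertex is occupied at arbitrarily large times.

The problem of site recurrence goes back to Erd\H{o}s and Ney \cite{EN74}, who posed it for annihilating particles on $\Z$. What is known depends on the reaction.
\begin{itemize}
\item[\textbf{(A)}] If particles coalesce and every vertex is initially occupied, the system is site recurrent on every graph $G$ as above. This is a theorem of Benjamini, Foxall, Gurel-Gurevich, Junge and Kesten \cite{BFGJK16}.
\item[\textbf{(B)}] If particles annihilate, site recurrence is known on $\Z^d$ \cite{Griffeath78,Arratia83}. For annihilation between two types, Cabezas, Rolla and Sidoravicius \cite{CRS18} proved it for i.i.d.\ initial configurations on generously transitive graphs, that is, graphs in which any two vertices can be swapped by an automorphism.
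\end{itemize}
This leaves the question of whether annihilating systems, like coalescing ones, are site recurrent on all graphs of bounded degree. As far as we know, it has not been answered. We answer it affirmatively for the two standard systems whose particles share a common jump rate.

The first is the system of \emph{annihilating random walks}, a process $(\xi_t)_{t\ge0}$ on $\{0,1\}^V$. When a particle jumps to an occupied vertex, both particles disappear.

\begin{theorem}\label{thm_one}
Suppose that the vertices are initially occupied independently, each with probability at least $\rho\in(0,1]$. Then $(\xi_t)$ is site recurrent. Moreover,
\[
\Prob(\xi_t(o)=1)\ge \frac{\rho\, e^{-4\Delta}}{2\Delta t}\qquad\text{for all } o\in V,\ t\ge1 .
\]
\end{theorem}

The case $\rho=1$ is the system started with a particle at every vertex. The degree bound cannot simply be dropped; see Remark~\ref{rmk_cliques}.

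The second is the system of \emph{two-type annihilating random walks}. Particles of type $A$ cross each edge at rate $D_A>0$, and particles of type $B$ at rate $D_B>0$. Particles of the same type ignore each other. A particle that jumps to a vertex holding the opposite type disappears together with one particle there. We record the state as $\eta_t\in\Z^V$, counting $A$-particles as $+1$ and $B$-particles as $-1$. Our assumption on the initial configuration is the following.
\begin{itemize}
\item[\textbf{(H)}] The variables $\eta_0(y)$, $y\in V$, are independent and $\sup_y\E|\eta_0(y)|<\infty$. There is $\delta>0$ such that each $\eta_0(y)$ takes two values $a_y<b_y$ with probability at least $\delta$ each.
\end{itemize}
The laws may vary from vertex to vertex, and nothing is assumed about their means.

\begin{theorem}\label{thm_two}
Assume \textup{\textbf{(H)}} and $D_A=D_B=1$. Then $(\eta_t)$ is site recurrent. Moreover,
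\[
\Prob(\eta_t(o)\ne0)\ge\frac{\delta^2}{2+2\Delta t}\qquad\text{for all } o\in V,\ t\ge0 .
\]
\end{theorem}

The order $1/t$ is optimal in both theorems. It is attained on $\Z^d$, for $d\ge3$ in the first system \cite{BG80,Arratia81} and for $d\ge4$ in the second \cite{BL91}.

For unequal rates we have a partial result. Fix a vertex $o$, and let $h(y)$ be the probability that a random walk from $y$ ever visits $o$.

\begin{theorem}\label{thm_rates}
Let $D_A,D_B>0$ be arbitrary.
\begin{enumerate}
\item If $\sum_y h(y)^2=\infty$ and \textup{\textbf{(H)}} holds, then $(\eta_t)$ is site recurrent.
\item Let $G$ be arbitrary, and start with one particle per vertex, of type $A$ with probability $p$ and of type $B$ otherwise, independently. Then $(\eta_t)$ is site recurrent for all but countably many $p\in[0,1]$.
\end{enumerate}
\end{theorem}

The condition in part 1 does not depend on $o$. It holds on every recurrent graph, and on a transient graph it says that the Green function is not square summable. We expect that there are no exceptional densities in part 2, but we do not prove this.

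\subsection{Related work}
Foxall, Hutchcroft and Junge \cite{FHJ18} extended \textbf{(A)} to unimodular random graphs of finite mean degree. Both \cite{BFGJK16} and \cite{FHJ18} obtain a lower bound of order $1/t$ from the size of the dual voter cluster. Lemma~\ref{lem_collision} is a version of this estimate for walks that may separate after meeting. It rests on the classical comparison with independent walks up to the first meeting; see \cite[Chapter V]{Liggett85}.

The parity relation between annihilating and coalescing walks is used in \cite{Griffeath78,Arratia81,Arratia83}. Randomizing the parity of a cluster near its boundary is in the spirit of Arratia's thinning theorem \cite{Arratia81}.

The idea of following the difference between two copies of the two-type system with \emph{tracers} is taken from \cite{CRS18}. That paper allows unequal rates and immobile $B$-particles, and also proves a lower bound of order $1/t$ on the density. Our coupling is the basic coupling familiar from zero-range processes, under which a tracer is a second-class particle. In place of transitivity, we attach a tracer to every vertex $y$ in a way that does not depend on $\eta_0(y)$, and bound the collisions of all these tracers at once.

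\subsection{Organization}
Section~\ref{sec_background} contains the collision estimates. We prove Theorem~\ref{thm_one} in Section~\ref{sec_one}. In Section~\ref{sec_two} we construct the two-type system and its tracers. We then prove Theorem~\ref{thm_rates} in Section~\ref{sec_rates} and Theorem~\ref{thm_two} in Section~\ref{sec_equal}.

\section{Background on random walks}\label{sec_background}

We write $x\sim y$ for adjacent vertices and $\ind_x$ for the indicator function of $x$. The vertex $o$ is fixed but arbitrary. Since $V$ is countable, it suffices in each theorem to prove that $o$ is almost surely occupied at arbitrarily large times.

\subsection{Families of random walks}
Let $p_t(x,y)$ be the transition function of the random walk and $P_t$ its semigroup. Since $p_t$ is symmetric, $\sum_xp_t(x,y)=1$ for every $y$. If $G$ is transient, we put $\gamma=\int_0^\infty p_t(o,o)\,\mathrm dt<\infty$. Then
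\begin{equation}\label{eq_green}
\int_0^\infty p_t(x,o)\,\mathrm dt=\gamma\,h(x)\le\gamma .
\end{equation}
Summing over $x$ shows that $\sum_xh(x)=\infty$. This also holds if $G$ is recurrent, since then $h\equiv1$.

\begin{definition}
Let $(\F_t)_{t\ge0}$ be a filtration. A family $(X^y)_{y\in V}$ of adapted nearest-neighbor jump processes with $X_0^y=y$ is \textbf{admissible} if:
\begin{enumerate}
\item for all $y$ and all $x\sim z$, the jumps of $X^y$ from $x$ to $z$ have $(\F_t)$-intensity $\ind\{X^y_{t-}=x\}$;
\item almost surely, two processes located at different vertices never jump at the same time.
\end{enumerate}
\end{definition}

Let $\tau_{y,y'}$ be the first meeting time of $X^y$ and $X^{y'}$, so that $\tau_{y,y}=0$. The martingale problem for a chain with bounded rates has a unique solution. Hence each $X^y$ is a random walk with the Markov property with respect to $(\F_t)$. For the same reason, the pair $(X^y,X^{y'})$ stopped at $\tau_{y,y'}$ has the law of two independent walks stopped when they meet. In particular,
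\begin{equation}\label{eq_before}
\Prob(\tau_{y,y'}>s,\ X^y_s=z,\ X^{y'}_s=z')\le p_s(y,z)\,p_s(y',z').
\end{equation}
We assume nothing about the joint behavior of two walks while they share a vertex.

For $f:V\to[0,\infty)$ we write
\[
N_s(f)=\sum_{y\in V}f(X^y_s),\qquad N_s=N_s(\ind_o).
\]
By symmetry of $p_t$ and the Markov property, for $t\ge s$,
\begin{equation}\label{eq_mean}
\E[N_s(f)]=\|f\|_1,\qquad \E[N_t(f)\mid\F_s]=N_s(P_{t-s}f).
\end{equation}

\subsection{Collision estimates}

\begin{lemma}\label{lem_collision}
For an admissible family, summable functions $f,g:V\to[0,\infty)$ and $s\ge0$,
\[
\E[N_s(f)N_s(g)]\le\|f\|_1\|g\|_1+(1+2\Delta s)\,\|f\|_1\|g\|_\infty .
\]
In particular, $\E[N_s^2]\le2+2\Delta s$.
\end{lemma}

\begin{proof}
Expand the left-hand side as $\sum_{y,y'}\E[f(X^y_s)g(X^{y'}_s)]$ and split each term according to whether $\tau_{y,y'}>s$. By \eqref{eq_before}, the pairs that have not met contribute at most $\|f\|_1\|g\|_1$. It remains to show that
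\begin{equation}\label{eq_met}
\sum_{y,y'}\E\big[f(X^y_s);\ \tau_{y,y'}\le s\big]\le(1+2\Delta s)\|f\|_1 .
\end{equation}
The terms with $y=y'$ add up to $\|f\|_1$. For $y\ne y'$, the first meeting happens when the walks are adjacent and one jumps onto the other. Each of these two jumps has rate 1, so the corresponding term equals
\[
\int_0^s\sum_{(z,z'):\,z\sim z'}\Prob(\tau_{y,y'}>u,\ X_u^y=z,\ X_u^{y'}=z')\,\big(P_{s-u}f(z)+P_{s-u}f(z')\big)\,\mathrm du .
\]
By \eqref{eq_before}, for fixed $u,z,z'$ the probabilities have sum at most 1 over $y,y'$. Also,
\[
\sum_{(z,z'):\,z\sim z'}\big(P_{s-u}f(z)+P_{s-u}f(z')\big)\le2\Delta\|f\|_1 .
\]
This proves \eqref{eq_met}.
\end{proof}

The next proposition shows that on a transient graph the time averages of $N_t$ cannot concentrate on rare events.

\begin{proposition}\label{prop_weak}
Suppose that $G$ is transient. For an admissible family and $T\ge1$, let
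\[
Z_T=\frac1T\int_T^{2T}N_t\,\mathrm dt .
\]
Then $\sup_{T\ge1}\E[Z_T^2]<\infty$, and $\E[Z_T;\,H]\to\Prob(H)$ as $T\to\infty$ for every $H\in\sigma(\bigcup_t\F_t)$.
\end{proposition}

\begin{proof}
Let $g_u(x)=\int_0^up_r(x,o)\,\mathrm dr$. Then $\|g_u\|_1=u$, and $\|g_u\|_\infty\le\gamma$ by \eqref{eq_green}. By \eqref{eq_mean} and Lemma~\ref{lem_collision},
\[
\E[Z_T^2]=\frac2{T^2}\int_T^{2T}\E\big[N_s\,N_s(g_{2T-s})\big]\,\mathrm ds
\le\frac2T\big(T+(1+4\Delta T)\gamma\big)\le2+2(1+4\Delta)\gamma .
\]

Now fix $S$ and let $T\ge S$. We have $\E[Z_T\mid\F_S]=N_S(f_T)$, where
\[
f_T(x)=\frac1T\int_T^{2T}p_{t-S}(x,o)\,\mathrm dt,\qquad\|f_T\|_1=1,\qquad\|f_T\|_\infty\le\frac\gamma T .
\]
This variable has mean 1, and by Lemma~\ref{lem_collision} its variance is at most $(1+2\Delta S)\gamma/T$. The limit therefore holds for $H\in\F_S$. A general $H$ can be approximated in probability by such events. By the $L^2$ bound and the Cauchy--Schwarz inequality, the resulting error is small uniformly in $T$.
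\end{proof}

\section{Annihilating random walks}\label{sec_one}

\subsection{Graphical construction and parity}
For each ordered pair $x\sim y$, draw arrows from $x$ to $y$ at the times of a Poisson process of rate 1. These processes are independent of each other and of $\xi_0$. Let $\Phi_{s,t}(y)$ be the position at time $t$ of a walker that starts from $y$ at time $s$ and follows the arrows. The annihilating system is given by
\[
\xi_t(x)=\sum_{y:\ \Phi_{0,t}(y)=x}\xi_0(y)\pmod2 .
\]
For $t\ge1$, let $C_t=\{y:\Phi_{1,t}(y)=o\}$. This set is measurable with respect to the $\sigma$-algebra $\mathcal H$ generated by the arrows after time 1, and
\begin{equation}\label{eq_parity}
\xi_t(o)=\sum_{y\in C_t}\xi_1(y)\pmod2 .
\end{equation}
The family $X^y_s=\Phi_{1,1+s}(y)$ is admissible, and $|C_t|=N_{t-1}$. In particular, $C_t$ is almost surely finite for each $t$.

For a finite set $F\subset V$, let $\mathcal G_F$ be generated by $\xi_0|_F$ and by the arrows in $[0,1]$ with both endpoints in $F$.

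\begin{lemma}\label{lem_parity}
Let $C\subset V$ be finite. Suppose that there are $x\in C$ and $y\notin C$ with $x\sim y$ and $x,y\notin F$. Then
\[
\Prob\Big(\sum_{z\in C}\xi_1(z)\text{ is odd}\ \Big|\ \mathcal G_F\Big)\ge\rho\,e^{-4\Delta}.
\]
\end{lemma}

\begin{proof}
Let $B$ be the event that $\xi_0(x)=1$ and that no arrow in $[0,1]$ starts or ends in $\{x,y\}$, except possibly for arrows from $x$ to $y$. This event is independent of $\mathcal G_F$, and $\Prob(B)\ge\rho e^{-(4\Delta-3)}$.

Condition on $\xi_0$ and on all arrows other than those from $x$ to $y$, and suppose that $B$ occurs. The walkers started outside $\{x,y\}$ then make a fixed contribution to the parity. The walker from $y$ stays outside $C$. The walker from $x$ is in $C$ at time 1 exactly when there is no arrow from $x$ to $y$ in $[0,1]$. Each parity thus has conditional probability at least $e^{-1}$.
\end{proof}

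\subsection{Proof of Theorem \ref{thm_one}}
A finite nonempty subset of $V$ has an edge leaving it. Apply \eqref{eq_parity} and Lemma~\ref{lem_parity} with $F=\varnothing$, conditionally on $\mathcal H$. Together with the Cauchy--Schwarz inequality and Lemma~\ref{lem_collision}, this gives
\[
\Prob(\xi_t(o)=1)\ge\rho e^{-4\Delta}\,\Prob(N_{t-1}>0)\ge\frac{\rho e^{-4\Delta}}{2+2\Delta(t-1)}\ge\frac{\rho e^{-4\Delta}}{2\Delta t}.
\]
We prove recurrence in two steps. For $S\ge1$, let $U_S$ be the union of the sets $C_t$ over rational $t\ge S$.

\medskip\noindent\textbf{Step 1: $U_S$ is almost surely infinite.}
If $G$ is recurrent, every walker visits $o$ at arbitrarily large times, so $U_S=V$. Suppose that $G$ is transient, and let $H=\{|U_S|<\infty\}$. Each walker has a last visit to $o$, so almost surely on $H$ we have $Z_T=0$ for all large $T$. Since $(Z_T)$ is bounded in $L^2$, it follows that $\E[Z_T;H]\to0$. Proposition~\ref{prop_weak} gives $\Prob(H)=0$.

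\medskip\noindent\textbf{Step 2: Conclusion.}
Let $F\subset V$ be finite. Only finitely many vertices lie in $F$ or in a finite component of $G\setminus F$. By Step~1, there is almost surely a rational $t\ge S$ such that $C_t$ meets an infinite component of $G\setminus F$. Since $C_t$ is finite, some edge of this component leaves $C_t$.

Choose the first such $t$ in a fixed enumeration of the rationals. This choice is $\mathcal H$-measurable, and $\mathcal H$ is independent of $\xi_0$ and of the arrows in $[0,1]$. By \eqref{eq_parity} and Lemma~\ref{lem_parity},
\[
\Prob\big(\exists t\ge S:\ \xi_t(o)=1\ \big|\ \mathcal H\vee\mathcal G_F\big)\ge\rho e^{-4\Delta}.
\]
As $F\uparrow V$, the left-hand side converges almost surely to the indicator of the event, by L\'evy's zero--one law. The event therefore has probability 1 for every $S$. \qed

\begin{remark}\label{rmk_cliques}
Theorem~\ref{thm_one} can fail when the degrees are unbounded, even on a recurrent graph. Take cliques of even sizes $k_1,k_2,\dots$ with $\sum_n2(1+\log k_n)/k_n<1$. Join each clique to the next by a single bridge, and occupy every vertex.

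First run the system with the bridges closed. A clique with $m$ particles loses a pair at rate $m(m-1)$, so every clique empties. By symmetry, a given vertex of the $n$th clique is occupied for an expected total time of at most $(1+\log k_n)/k_n$. The expected number of bridge arrows that start from an occupied vertex is thus less than 1. With positive probability there are none. In that case the bridges have no effect, and every vertex is eventually empty.
\end{remark}

\section{Two-type annihilating random walks}\label{sec_two}

\subsection{Graphical construction and tracers}
For each ordered pair $x\sim z$ and each $j\in\Z+\frac12$, take an independent Poisson clock $(x,z,j)$. Its rate is $D_A$ if $j>0$ and $D_B$ if $j<0$. When it rings, the configuration $\eta$ changes to
\[
\begin{cases}
\eta-\ind_x+\ind_z&\text{if }0<j<\eta(x),\\
\eta+\ind_x-\ind_z&\text{if }\eta(x)<j<0,
\end{cases}
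\]
and it is left unchanged otherwise. For finitely many particles this is the dynamics described in the introduction. Let $\F_t$ be generated by the clocks up to time $t$ and by a $\sigma$-algebra $\F_0$ that is independent of the clocks. All initial configurations below are $\F_0$-measurable and satisfy $\sup_y\E|\eta_0(y)|<\infty$. All processes use the same clocks.

Given the process $(\eta_t)$ and a vertex $y$, the \textbf{tracer} from $y$ is the process $X$ with $X_0=y$ that jumps from $x$ to $z$ when the clock
\[
\big(x,\,z,\,\eta_{t-}(x)+\tfrac12\big)
\]
rings. The choice of clock is predictable. At any time, the tracer therefore crosses each edge at its position at a common rate, equal to $D_A$ or $D_B$. In particular, its jump chain is a simple random walk, and it makes infinitely many jumps, finitely many in each bounded time interval.

\begin{lemma}\label{lem_construction}
Let $V_n\uparrow V$ be a fixed sequence of finite sets, and let $\eta^{(n)}$ be the process started from $\eta_0\ind_{V_n}$. Almost surely, for all $x$ and $T$, the path $(\eta^{(n)}_t(x))_{t\le T}$ is the same for all large $n$. The limit $(\eta_t)$, which defines the infinite system, has the following properties almost surely.
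\begin{enumerate}
\item If $\eta_0\le\eta_0'$, then $\eta_t\le\eta'_t$ for all $t$.
\item If $\eta_0'=\eta_0+\ind_y$, then $\eta'_t=\eta_t+\ind_{X_t}$ for all $t$, where $X$ is the tracer of $(\eta_t)$ from $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider finite configurations first. The only clocks that act differently on $\eta$ and $\eta+\ind_x$ are the clocks $(x,z,j)$ with $j=\eta(x)+\frac12$. If $j>0$, such a clock moves an $A$-particle from $x$ to $z$ in the larger configuration only. If $j<0$, it moves a $B$-particle from $x$ to $z$ in the smaller configuration only. In both cases the difference becomes $\ind_z$. This proves property 2, and property 1 follows by adding one unit at a time.

Let $D=\max(D_A,D_B)$. A tracer from $y$ visits $x$ by time $T$ with probability at most
\[
\Prob\big(\mathrm{Poisson}(\Delta DT)\ge\operatorname{dist}(x,y)\big).
\]
This is summable over $y$, since it decays faster than any exponential and the degrees are bounded. We pass from $\eta^{(n)}$ to $\eta^{(n+1)}$ by making $|\eta_0(y)|$ unit changes at each $y\in V_{n+1}\setminus V_n$. Each change is carried by a tracer. Summed over $n$, the expected number of these tracers that visit $x$ by time $T$ is finite. This proves the stabilization.

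Property 1 passes to the limit. So does property 2: the tracer of $\eta$ visits finitely many vertices by time $T$, so it coincides on $[0,T]$ with the tracer of $\eta^{(n)}$ for large $n$.
\end{proof}

We denote by $K(\eta)$ the event that $\eta_t(o)=0$ for all large $t$. Our aim is to show that it has probability 0. Call an event \emph{$F$-local} if it is determined by the clocks and by $\eta_0|_F$. Every event determined by the clocks and $\eta_0$ can be approximated in probability by $F$-local events with $F$ finite.

\subsection{Arbitrary jump rates}\label{sec_rates}

\begin{lemma}\label{lem_compare}
Suppose that $\eta_0\le\eta_0'$ and that, almost surely,
\[
\sum_y\big(\eta'_0(y)-\eta_0(y)\big)\,h(y)=\infty .
\]
Then $\Prob(K(\eta)\cap K(\eta'))=0$.
\end{lemma}

\begin{proof}
We work conditionally on $\F_0$. Write $\eta_0'-\eta_0=\sum_{i\ge1}\ind_{y_i}$. Let $\eta^i$ be the process started from $\eta_0+\ind_{y_1}+\dots+\ind_{y_i}$, with $\eta^0=\eta$, and let $X^i$ be the tracer of $\eta^{i-1}$ from $y_i$. By Lemma~\ref{lem_construction},
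\[
\eta_t\le\eta^{i-1}_t\le\eta^{i-1}_t+\ind_{X^i_t}=\eta^i_t\le\eta'_t .
\]
Suppose that $i<k$ and that $X^i$ and $X^k$ are both at $x$. Then $\eta^{k-1}(x)\ge\eta^{i-1}(x)+1$, so the two tracers use different clocks. Hence distinct tracers never jump at the same time.

Let $\sigma_i$ be the hitting time of $o$ by $X^i$, and put $M^i_t=h(X^i_{t\wedge\sigma_i})$. Since $h$ is harmonic off $o$, this is a bounded martingale. It converges to $\ind\{\sigma_i<\infty\}$, because the jump chain of $X^i$ is a simple random walk. For $i\ne k$, the martingales $M^i$ and $M^k$ have finite variation and no common jumps, so their product is a martingale. It follows that
\[
\Prob(\sigma_i<\infty)=h(y_i),\qquad\Prob(\sigma_i<\infty,\ \sigma_k<\infty)=h(y_i)h(y_k).
\]
By the Borel--Cantelli lemma for pairwise independent events, infinitely many tracers visit $o$.

Each of them later leaves $o$ at a ring of a clock $(o,z,j)$ with $\eta_{t-}(o)<j<\eta'_{t-}(o)$. This ring moves a particle out of $o$ in $\eta'$ if $j>0$, and in $\eta$ if $j<0$. Different tracers use different rings, so one of the two systems has infinitely many departures from $o$. By Lemma~\ref{lem_construction}, only finitely many occur in each bounded time interval.
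\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rates}]
1. Fix $\epsilon>0$. Choose a finite set $F$ and an $F$-local event $H$ with $\Prob(K(\eta)\triangle H)<\epsilon$. Enumerate $V\setminus F$ as $y_1,y_2,\dots$. For $\theta\in(0,1]$, put $r_y=0$ on $F$ and
\[
r_{y_n}=\frac{\theta\,h(y_n)}{1+h(y_1)^2+\dots+h(y_n)^2}.
\]
Then $\sum_yr_y^2\le\theta^2$, while $\sum_yr_yh(y)=\infty$ by the Abel--Dini theorem.

Define $\eta_0'$ as follows. At each $y$ with $\eta_0(y)=a_y$, replace this value by $b_y$ with probability $r_y$, independently. Vertex $y$ is changed with probability at least $\delta r_y$, and these events are independent. Lemma~\ref{lem_compare} therefore applies.

Let $\alpha=\Prob(\eta_0(y)=a_y)$ and $\beta=\Prob(\eta_0(y)=b_y)$. The density of the law of $\eta_0'(y)$ with respect to that of $\eta_0(y)$ has second moment
\[
1+\alpha r_y^2+\alpha^2r_y^2/\beta\le1+2r_y^2/\delta .
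\]
The total variation distance between the laws of $\eta_0$ and $\eta_0'$ is thus at most $(e^{2\theta^2/\delta}-1)^{1/2}$. We choose $\theta$ so that this is less than $\epsilon$.

The two systems share their clocks and their initial values on $F$, so $H$ is the same event for both. Hence $\Prob(K(\eta')\triangle H)<2\epsilon$, and
\[
\Prob(K(\eta))\le\Prob(K(\eta)\cap K(\eta'))+\Prob(K(\eta)\setminus H)+\Prob(H\setminus K(\eta'))<3\epsilon .
\]
Since $\epsilon$ is arbitrary, $\Prob(K(\eta))=0$.

\medskip
2. Let $(U_y)$ be independent and uniform on $[0,1]$. Let $\eta^p$ be the process started from $+1$ where $U_y\le p$ and from $-1$ elsewhere. If $p<p'$, the initial configurations are ordered, and they differ at each vertex independently with probability $p'-p$. Since $\sum_yh(y)=\infty$, Lemma~\ref{lem_compare} applies. The events $K(\eta^p)$, $p\in[0,1]$, are thus pairwise disjoint up to null sets, so at most countably many have positive probability. The union of these exceptional sets over $o\in V$ is countable.
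\end{proof}

\subsection{Equal jump rates}\label{sec_equal}
We now assume \textbf{(H)} and $D_A=D_B=1$. For $y\in V$ and $a\in\Z$, let $\eta^{y,a}$ be the process obtained by replacing the initial value at $y$ by $a$. Let $X^y$ be the tracer of $\eta^{y,a_y}$ from $y$.

The family $(X^y)_{y\in V}$ is admissible. Indeed, each tracer chooses its clocks predictably, all clocks have rate 1, and tracers at different vertices use different clocks. The next lemma relates this family to the original process.

\begin{lemma}\label{lem_real}
Let $H$ be $F$-local, and let $y\notin F$ and $t\ge0$. Then
\[
\Prob\big(H,\ X^y_t=o,\ \eta_t(o)\ne0\big)\ge\delta\,\Prob\big(H,\ X^y_t=o\big).
\]
\end{lemma}

\begin{proof}
On $\{X^y_t=o\}$, Lemma~\ref{lem_construction} gives
\[
\eta_t^{y,b_y}(o)\ge\eta_t^{y,a_y+1}(o)=\eta_t^{y,a_y}(o)+1 .
\]
So at least one of $\eta_t^{y,a_y}(o)$ and $\eta_t^{y,b_y}(o)$ is nonzero.

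Condition on the clocks and on $(\eta_0(z))_{z\ne y}$. This determines $H$, $X^y$, $\eta^{y,a_y}$ and $\eta^{y,b_y}$, and it leaves the law of $\eta_0(y)$ unchanged. Since $\eta=\eta^{y,\eta_0(y)}$, the process $\eta$ equals each of $\eta^{y,a_y}$ and $\eta^{y,b_y}$ with conditional probability at least $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_two}]
Apply Lemma~\ref{lem_real} with $F=\varnothing$ and $H$ the whole space, and sum over $y$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem_collision},
\[
\delta^2\le\E\big[N_t;\ \eta_t(o)\ne0\big]^2\le(2+2\Delta t)\,\Prob(\eta_t(o)\ne0).
\]
This is the stated lower bound.

If $G$ is recurrent, site recurrence follows from part 1 of Theorem~\ref{thm_rates}. Suppose that $G$ is transient, and set
\[
W_T=\frac1T\int_T^{2T}N_t\,\ind\{\eta_t(o)\ne0\}\,\mathrm dt .
\]
Since $0\le W_T\le Z_T$, these variables are bounded in $L^2$ by Proposition~\ref{prop_weak}.

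Let $H$ be $F$-local with $F$ finite. We sum the inequality of Lemma~\ref{lem_real} over $y\notin F$ and average over $t\in[T,2T]$. Bounding the contribution of $y\in F$ by \eqref{eq_green}, we obtain
\[
\E[W_T;\,H]\ge\delta\,\E[Z_T;\,H]-\frac{\gamma|F|}T .
\]
Proposition~\ref{prop_weak} now gives
\begin{equation}\label{eq_final}
\liminf_{T\to\infty}\E[W_T;\,H]\ge\delta\,\Prob(H).
\end{equation}
By approximation and the $L^2$ bound, \eqref{eq_final} also holds for $H=K(\eta)$. On this event $W_T=0$ for all large $T$, so uniform integrability shows that the left-hand side is 0. Hence $\Prob(K(\eta))=0$.
\end{proof}

\end{document}
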